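\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[width=16cm,height=24cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Rad}{Rad}
\setlist[enumerate]{label=(\alph*)}

\begin{document}
\title{A short proof of the Hausdorff-Young type inequalities\\ for vector-valued Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carando, Marceca and Sevilla-Peris proved that the type and cotype inequalities of a Banach space extend to polynomials of degree $m$ with constants $C^m$, and deduced Hausdorff-Young type inequalities for vector-valued Dirichlet series. We give a short elementary proof of these results, on the polytorus and on the Boolean cube. It is an induction on the number of variables, which are split at random into two blocks. For cotype $q$ on the polytorus it gives $C=3C_q(X)$, which is optimal up to the factor $3$.
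\end{abstract}

\section{Introduction}

The Hardy spaces $\mathcal H_p$ of Dirichlet series go back to Hedenmalm, Lindqvist and Seip \cite{HLS} for $p=2$ and to Bayart \cite{Ba} for general $p$. For scalar series, the Hausdorff-Young inequalities relate the norm in these spaces to the size of the coefficients. For series with coefficients in a Banach space $X$, what survives depends on the geometry of $X$. Carando, Marceca and Sevilla-Peris \cite{CMS} showed that $X$ has cotype $q$ exactly when there are $C\ge1$ and $0<r<1$ such that
\begin{equation}\label{intro}
\Big(\sum_{n=1}^\infty r^{\Omega(n)}\|a_n\|^q\Big)^{1/q}\le C\,\Big\|\sum a_nn^{-s}\Big\|_{\mathcal H_1(X)}
\end{equation}
for every series in $\mathcal H_1(X)$. Here $\Omega(n)$ counts the prime factors of $n$ with multiplicity. They also characterized type by a reverse inequality.

Behind \eqref{intro} lies the main theorem of \cite{CMS}: the cotype inequality extends from linear forms to polynomials of degree $m$ at a cost $C^m$. This had been shown in \cite{CDS} under additional hypotheses on $X$. The proof in \cite{CMS} starts with homogeneous tetrahedral polynomials, using a counting identity from \cite{RW} and Stirling's formula. It passes to the Boolean cube through theorems of Klimek \cite{Kl} and Pe{\l}czy\'nski \cite{Pe}, and bounds the homogeneous projections there by inverting the Hilbert matrix. It then returns to the torus with a decomposition by parity of the exponents and a second induction on the degree. (Our description and numbering follow the arXiv version of April 2019.) The decoupling in partitions of \cite[Section~2.1]{CMS2} gives a more direct approach to the homogeneous tetrahedral case, but does not treat higher powers of the variables.

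We reprove this theorem and its counterpart for type (Theorems~\ref{cotype} and~\ref{type}), as well as the Hausdorff-Young inequalities (Theorems~\ref{HYcotype} and~\ref{HYtype}). The idea is to treat all degrees at once and to leave out the constant term. For $P=\sum x_\alpha z^\alpha$ and $r=(3C_q(X))^{-q}$ we show that
\begin{equation}\label{quarter}
\sum_{\alpha\ne0}r^{|\alpha|}\|x_\alpha\|^q\le\frac14\int_{\T^n}\|P(z)\|^q\,dz .
\end{equation}
Using this estimate in two blocks of variables squares the constant $\frac14$, and that gain pays for choosing the blocks at random. The proof needs no reduction to tetrahedral or homogeneous polynomials, and no hypercontractivity. It also removes Pisier's theorem on $K$-convexity \cite{Pi} from the proof of the inequalities on the cube.

Several ingredients have precedents. Random subsets of the variables are used in \cite{RW,CMS,CMS2}. Induction on the number of variables, with one variable removed at a time, is used in \cite[Theorem~3.8]{CMS} under the stronger hypothesis of uniform $\C$-convexity. Closest in spirit is the work of Pellegrino and Teixeira \cite{PT} and of Ivanisvili \cite{Iv} on the scalar Bohnenblust-Hille inequality. There a weighted sum over all degrees is bounded in terms of itself by a random two-colouring, and in \cite{PT} dominant powers are isolated by contractive projections. Averaging over roots of unity is a classical device, going back to F.~Wiener's proof of Bohr's inequality. Our contribution is the formulation \eqref{quarter}, for which the induction closes with no control on the sizes of the blocks or on how the degree is shared between them.

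\section{Definitions and first results}

Throughout, $X\neq\{0\}$ is a complex Banach space and $[n]=\{1,\dots,n\}$. The letter $G$ stands for either the circle $\T$ or the group $\{-1,1\}$, and products of copies of $G$ carry the normalized Haar measure $dz$. A \emph{polynomial on $G^n$} is a finite sum
\[
P(z)=\sum_{\alpha\in\N_0^n}x_\alpha z^\alpha,\qquad x_\alpha\in X,
\]
where only $\alpha\in\{0,1\}^n$ is allowed if $G=\{-1,1\}$. In that case $P$ is a \emph{Walsh polynomial}, also written $\sum_{A\subseteq[n]}x_A\varepsilon_A$ with $\varepsilon_A=\prod_{j\in A}\varepsilon_j$. The degree of $z^\alpha$ is $|\alpha|=\alpha_1+\dots+\alpha_n$, and $\|P\|_t$ is the norm of $P$ in $L_t(G^n,X)$. Note that $\|x_0\|\le\|P\|_t$, since $x_0$ is the mean of $P$.

For $2\le q<\infty$, $1\le p\le2$ and $1\le t<\infty$, let $C_{q,t}(X)$ and $T_{p,t}(X)$ be the least constants such that
\[
\Big(\sum_{j=1}^n\|x_j\|^q\Big)^{1/q}\le C_{q,t}(X)\Big\|\sum_{j=1}^nx_jz_j\Big\|_{L_t(\T^n,X)},
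\qquad
\Big\|\sum_{j=1}^nx_jz_j\Big\|_{L_t(\T^n,X)}\le T_{p,t}(X)\Big(\sum_{j=1}^n\|x_j\|^p\Big)^{1/p}
\]
for all $n$ and all $x_1,\dots,x_n\in X$. Both are at least $1$. The space has \emph{cotype} $q$ if $C_q(X):=C_{q,q}(X)$ is finite, and \emph{type} $p$ if $T_p(X):=T_{p,p}(X)$ is finite.

We use one classical fact about linear forms, which follows from Kahane's inequality and the contraction principle \cite[11.1 and 12.2]{DJT}.
\begin{itemize}
\item[(L)] The norms of $\sum_jx_jz_j$ in the spaces $L_t(G^n,X)$, for $1\le t<\infty$ and either choice of $G$, are all equivalent, with constants depending only on the exponents.
\end{itemize}
Thus type and cotype can be tested with any $t$ and on either group.

The \emph{Rademacher projection} is $\Rad\big(\sum_Ax_A\varepsilon_A\big)=\sum_jx_{\{j\}}\varepsilon_j$. The space $X$ is \emph{$K$-convex} if $\Rad$ is bounded on $L_2(\{-1,1\}^n,X)$ uniformly in $n$. It is well known that the same then holds on $L_t$ for $1<t\le2$. Indeed, by duality $\Rad$ is uniformly bounded on $L_2(\{-1,1\}^n,X^*)$. By (L) it is then uniformly bounded on $L_{t'}(\{-1,1\}^n,X^*)$, where $t'\ge2$ is the conjugate exponent, and we dualize again.

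Finally, $H_t(\T^\infty,X)$ consists of the $f\in L_t(\T^\infty,X)$ whose Fourier coefficients $\hat f(\alpha)$ vanish whenever $\alpha$ has a negative entry. For $1\le t<\infty$, polynomials are dense in this space and Walsh polynomials are dense in $L_t(\{-1,1\}^\infty,X)$. The \emph{Bohr transform} sends $f$ to $\sum a_nn^{-s}$, where $a_n=\hat f(\alpha)$ if $n=2^{\alpha_1}3^{\alpha_2}5^{\alpha_3}\cdots$. In this correspondence $\Omega(n)=|\alpha|$. By definition, $\mathcal H_t(X)$ is the isometric image of $H_t(\T^\infty,X)$. See \cite{DGMS} for these notions.

\section{Type, cotype and Hausdorff-Young inequalities}

We first state the polynomial inequalities and the two weighted estimates that lead to them. Their proofs are given in Section~\ref{proofs}. We then deduce the results on Dirichlet series.

\subsection{Polynomial type and cotype}

Apart from the explicit constants, the next two results are Theorems~3.1 and~3.2 of \cite{CMS}.

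\begin{theorem}\label{cotype}
Let $2\le q<\infty$. The following are equivalent:
\begin{enumerate}
\item $X$ has cotype $q$;
\item there is $C>0$ such that, for all $m,n\ge1$, every polynomial $P=\sum x_\alpha z^\alpha$ on $\T^n$ of degree at most $m$ satisfies
\[
\Big(\sum_\alpha\|x_\alpha\|^q\Big)^{1/q}\le C^m\Big(\int_{\T^n}\|P(z)\|^q\,dz\Big)^{1/q};
\]
\item there is $C>0$ such that, for all $m,n\ge1$, every Walsh polynomial $P=\sum x_A\varepsilon_A$ in $n$ variables of degree at most $m$ satisfies
\[
\Big(\sum_A\|x_A\|^q\Big)^{1/q}\le C^m\big(\E\|P(\varepsilon)\|^q\big)^{1/q}.
\]
\end{enumerate}
One can take $C=3C_q(X)$ in \textup{(b)} and $C=3(1+\sqrt2)C_q(X)$ in \textup{(c)}.
\end{theorem}

The case $m=1$ shows that (b) cannot hold with $C<C_q(X)$.

\begin{theorem}\label{type}
Let $1\le p\le2$. The following are equivalent:
\begin{enumerate}
\item $X$ has type $p$;
\item there is $C>0$ such that, for all $m,n\ge1$, every polynomial $P=\sum x_\alpha z^\alpha$ on $\T^n$ of degree at most $m$ satisfies
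\[
\|P\|_p\le C^m\Big(\sum_\alpha\|x_\alpha\|^p\Big)^{1/p};
\]
\item the same statement holds for Walsh polynomials.
\end{enumerate}
One can take $C=9T_p(X)$ in \textup{(b)}.
\end{theorem}

\paragraph{Structure of the proof.}
Call a multi-index \emph{pure} if it has exactly one nonzero entry, and \emph{mixed} if it has at least two. The pure ones are the $ke_j$ with $k\ge1$, where $e_j$ is the $j$th unit vector, and they correspond to the monomials $z_j^k$. On the torus, cotype controls their coefficients directly (Lemma~\ref{purelemma}). The following proposition says that this is all one needs to know.

\begin{proposition}\label{keycotype}
Fix $G$, $2\le q<\infty$, $1\le t\le q$ and $C\ge1$. Suppose that, for every $n$, every polynomial $P=\sum x_\alpha z^\alpha$ on $G^n$ satisfies
\begin{equation}\label{pure}
\Big(\sum_{j=1}^n\|x_{ke_j}\|^q\Big)^{1/q}\le C\|P\|_t\qquad\text{for all }k\ge1.
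\end{equation}
Then, with $r=(3C)^{-q}$, every such polynomial satisfies
\begin{equation}\label{key}
\sum_{\alpha\ne0}r^{|\alpha|}\|x_\alpha\|^q\le\frac14\|P\|_t^q .
\end{equation}
\end{proposition}

Part (b) of Theorem~\ref{cotype} follows at once, and (c) follows from (b) by the maximum principle (Lemma~\ref{cube}). For type the same induction runs in the opposite direction, on both groups.

\begin{proposition}\label{keytype}
Fix $G$, $1\le p\le2$, $p\le t<\infty$ and $T\ge1$. Suppose that $\|\sum_jx_jz_j\|_t\le T(\sum_j\|x_j\|^p)^{1/p}$ for all linear forms on $G^n$ and all $n$. Then, with $R=(9T)^p$, every polynomial $P=\sum x_\alpha z^\alpha$ on $G^n$ with $x_0=0$ satisfies
\[
\|P\|_t\le\frac14\Big(\sum_\alpha R^{|\alpha|}\|x_\alpha\|^p\Big)^{1/p}.
\]
\end{proposition}

\subsection{Hausdorff-Young inequalities}

The propositions already contain the weights and the full range of exponents, so Theorems~3.5 and~3.7 of \cite{CMS} follow from them by density.

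\begin{theorem}\label{HYcotype}
Let $2\le q<\infty$. The following are equivalent:
\begin{enumerate}
\item $X$ has cotype $q$;
\item for some (every) $1\le t<\infty$ there are $C\ge1$ and $0<r<1$ such that
\[
\Big(\sum_nr^{\Omega(n)}\|a_n\|^q\Big)^{1/q}\le C\|D\|_{\mathcal H_t(X)}\qquad\text{for all }D=\sum a_nn^{-s}\in\mathcal H_t(X);
\]
\item for some (every) $1\le t<\infty$ there are $C\ge1$ and $0<r<1$ such that
\[
\Big(\sum_\alpha r^{|\alpha|}\|\hat f(\alpha)\|^q\Big)^{1/q}\le C\|f\|_t\qquad\text{for all }f\in H_t(\T^\infty,X).
\]
\end{enumerate}
They are implied by the next statement, and are equivalent to it if $X$ is $K$-convex:
\begin{enumerate}[start=4]
\item for some (every) $1<t<\infty$ there are $C\ge1$ and $0<r<1$ such that
\[
\Big(\sum_Ar^{|A|}\|\hat f(A)\|^q\Big)^{1/q}\le C\|f\|_t\qquad\text{for all }f\in L_t(\{-1,1\}^\infty,X).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
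The Bohr transform identifies (b) with (c). Testing (c) or (d) on linear forms, for any one $t$, gives (a) by (L).

Assume (a). By Lemma~\ref{purelemma}, Proposition~\ref{keycotype} applies on $\T$ with $t=1$. Adding the constant term, we get
\[
\sum_\alpha r^{|\alpha|}\|\hat f(\alpha)\|^q\le\frac54\|f\|_1^q,\qquad r=(3C_{q,1}(X))^{-q},
\]
for every polynomial $f$. Since polynomials are dense and each Fourier coefficient is continuous, this extends to $H_1(\T^\infty,X)$. As $\|f\|_1\le\|f\|_t$, (c) holds for every $t$.

Assume also that $X$ is $K$-convex. It suffices to prove (d) for $1<t\le2$. For a Walsh polynomial $P$, cotype and the boundedness of $\Rad$ give
\[
\Big(\sum_j\|x_{\{j\}}\|^q\Big)^{1/q}\le C'\|\Rad P\|_t\le C''\|P\|_t ,
\]
with constants independent of $n$. This is \eqref{pure} on the cube, where only $k=1$ occurs. Proposition~\ref{keycotype} and the same density argument give (d).
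\end{proof}

In the next statement, finiteness of the right-hand side is understood to imply membership in the space on the left.

\begin{theorem}\label{HYtype}
Let $1\le p\le2$. The following are equivalent:
\begin{enumerate}
\item $X$ has type $p$;
\item for some (every) $1\le t<\infty$ there are $C,R\ge1$ such that every $D=\sum a_nn^{-s}$ satisfies
\[
\|D\|_{\mathcal H_t(X)}\le C\Big(\sum_nR^{\Omega(n)}\|a_n\|^p\Big)^{1/p};
\]
\item for some (every) $1\le t<\infty$ there are $C,R\ge1$ such that every $f\in H_1(\T^\infty,X)$ satisfies
\[
\|f\|_t\le C\Big(\sum_\alpha R^{|\alpha|}\|\hat f(\alpha)\|^p\Big)^{1/p};
\]
\item for some (every) $1\le t<\infty$ there are $C,R\ge1$ such that every $f\in L_1(\{-1,1\}^\infty,X)$ satisfies
\[
\|f\|_t\le C\Big(\sum_AR^{|A|}\|\hat f(A)\|^p\Big)^{1/p}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Each of (b), (c) and (d) gives (a) when tested on linear forms, which in (b) means Dirichlet polynomials supported on the primes.

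Assume (a). We may suppose that $t\ge p$. By (L), Proposition~\ref{keytype} applies on both groups. Adding the constant term, we get
\[
\Big\|\sum_\alpha x_\alpha z^\alpha\Big\|_t\le\frac54\Big(\sum_\alpha R^{|\alpha|}\|x_\alpha\|^p\Big)^{1/p}
\]
for finite families. If the right-hand side is finite for an infinite family, the partial sums are therefore Cauchy in $L_t(G^\infty,X)$. Their limit has coefficients $x_\alpha$ and satisfies the same bound. This gives (b) through the Bohr transform. It also gives (c) and (d), because an integrable function is determined by its coefficients.
\end{proof}

\section{Proof of Theorems~\ref{cotype} and~\ref{type}}\label{proofs}

We begin with the pure powers, which can be extracted from a polynomial by averaging.

\begin{lemma}\label{purelemma}
If $X$ has cotype $q$, then \eqref{pure} holds for $G=\T$ with $C=C_{q,t}(X)$.
\end{lemma}

\begin{proof}
Let $\lambda$ be uniform on $\T$ and let $\omega_1,\dots,\omega_n$ be uniform $k$th roots of unity, all independent. The expectation of $\lambda^{|\alpha|-k}\omega^\alpha$ is $1$ if $|\alpha|=k$ and $k$ divides every $\alpha_j$, that is, if $\alpha=ke_j$ for some $j$. Otherwise it is $0$. Hence
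\[
\sum_{j=1}^nx_{ke_j}z_j^k=\E\big[\lambda^{-k}P(\lambda\omega_1z_1,\dots,\lambda\omega_nz_n)\big],
\]
and by rotation invariance this function has $L_t$-norm at most $\|P\|_t$. Since $(z_j^k)_j$ has the same distribution as $(z_j)_j$, the cotype inequality gives \eqref{pure}.
\end{proof}

Say that a set $S\subseteq[n]$ \emph{splits} $\alpha$ if $\alpha$ has a nonzero entry in $S$ and a nonzero entry outside $S$. Only mixed multi-indices can be split. If $S$ is chosen uniformly among all subsets of $[n]$, it contains exactly one of two given indices with probability $\frac12$. Therefore
\begin{equation}\label{half}
\pi_\alpha:=\mathbb P(S\text{ splits }\alpha)\ge\tfrac12\qquad\text{for every mixed }\alpha .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{keycotype}]
We use induction on $n$, and normalize $\|P\|_t=1$. By \eqref{pure},
\begin{equation}\label{eighth}
\sum_{\alpha\text{ pure}}r^{|\alpha|}\|x_\alpha\|^q\le C^q\sum_{k\ge1}r^k=\frac{3^{-q}}{1-r}\le\frac1{3^q-1}\le\frac18 .
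\end{equation}
This settles $n=1$. Let $n\ge2$ and assume \eqref{key} for all polynomials in fewer than $n$ variables.

Fix $S$ with $\emptyset\ne S\ne[n]$. Write $z=(u,v)\in G^S\times G^{[n]\setminus S}$ and, accordingly, $\alpha=(\beta,\gamma)$. Then $S$ splits $\alpha$ exactly when $\beta\ne0$ and $\gamma\ne0$, and
\[
P(u,v)=\sum_\beta P_\beta(v)u^\beta,\qquad\text{where}\quad P_\beta(v)=\sum_\gamma x_{(\beta,\gamma)}v^\gamma .
\]
Both blocks have fewer than $n$ variables. We apply the inductive hypothesis to each $P_\beta$, then Minkowski's integral inequality with exponent $q/t\ge1$, and then the inductive hypothesis to each $P(\cdot,v)$:
\begin{align*}
\sum_{\beta\ne0}r^{|\beta|}\sum_{\gamma\ne0}r^{|\gamma|}\|x_{(\beta,\gamma)}\|^q
&\le\frac14\sum_{\beta\ne0}r^{|\beta|}\Big(\int\|P_\beta(v)\|^t\,dv\Big)^{q/t}\\
&\le\frac14\bigg(\int\Big(\sum_{\beta\ne0}r^{|\beta|}\|P_\beta(v)\|^q\Big)^{t/q}dv\bigg)^{q/t}\\
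&\le\frac1{16}\Big(\iint\|P(u,v)\|^t\,du\,dv\Big)^{q/t}=\frac1{16}.
\end{align*}
(For $t=q$, the case needed in Theorem~\ref{cotype}, the middle step is an equality.) The sets $\emptyset$ and $[n]$ split nothing. So averaging over all $S$ and using \eqref{half} gives
\[
\sum_{\alpha\text{ mixed}}r^{|\alpha|}\|x_\alpha\|^q\le2\,\E_S\sum_{\alpha\text{ split by }S}r^{|\alpha|}\|x_\alpha\|^q\le\frac18 .
\]
Adding \eqref{eighth} yields \eqref{key}.
\end{proof}

To reach Walsh polynomials we need one of the two inequalities in \cite[Lemma~4.2]{CMS}, which is deduced there from \cite{Kl} and \cite{Pe}. We prove it directly, by the classical argument with the Joukowski map that underlies Klimek's scalar estimate. Related uses of one-variable polynomial inequalities on the cube appear in \cite{EI}.

\begin{lemma}\label{cube}
Let $1\le t<\infty$ and $P(z)=\sum_{|A|\le m}x_A\prod_{j\in A}z_j$, where $A\subseteq[n]$. Then
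\[
\|P\|_{L_t(\T^n,X)}\le(1+\sqrt2)^m\|P\|_{L_t(\{-1,1\}^n,X)} .
\]
\end{lemma}

\begin{proof}
Let $Y=L_t(\{-1,1\}^n,X)$. For $w\in\C^n$, let $\Phi(w)\in Y$ be the function $\varepsilon\mapsto P(w_1\varepsilon_1,\dots,w_n\varepsilon_n)$. The map $\Phi$ is affine in each variable and has norm $\|P\|_Y$ at every point of $\{-1,1\}^n$. By convexity, $\|\Phi(w)\|_Y\le\|P\|_Y$ on $[-1,1]^n$.

Fix $z=a+ib\in\T^n$, with $a,b\in\mathbb R^n$, and put
\[
w(\lambda)=\frac{\lambda^{-1}+\lambda}{2\sqrt2}\,a+\frac{\lambda^{-1}-\lambda}{2}\,ib .
\]
Then $w(\sqrt2-1)=z$, while $w(e^{i\theta})=\frac{\cos\theta}{\sqrt2}\,a+(\sin\theta)\,b$ lies in $[-1,1]^n$ by the Cauchy-Schwarz inequality. The function $\lambda^m\Phi(w(\lambda))$ is a $Y$-valued polynomial in $\lambda$, so the maximum principle on the unit disc gives
\[
(\sqrt2-1)^m\|\Phi(z)\|_Y\le\|P\|_Y .
\]
Finally, $\int_{\T^n}\|\Phi(z)\|_Y^t\,dz=\|P\|_{L_t(\T^n,X)}^t$ by rotation invariance.
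\end{proof}

\begin{proof}[Proof of Theorem~\ref{cotype}]
Assume (a) and let $C=3C_q(X)$. By Lemma~\ref{purelemma} and Proposition~\ref{keycotype} with $t=q$, a polynomial on $\T^n$ of degree at most $m$ satisfies
\[
\sum_\alpha\|x_\alpha\|^q\le\Big(1+\frac14C^{qm}\Big)\|P\|_q^q\le C^{qm}\|P\|_q^q .
\]
This is (b). Lemma~\ref{cube} shows that (b) implies (c), with $C$ multiplied by $1+\sqrt2$. Finally, (c) with $m=1$ gives (a) by (L).
\end{proof}

It remains to treat type.

\begin{proof}[Proof of Proposition~\ref{keytype}]
We again use induction on $n$, and normalize $\sum_\alpha R^{|\alpha|}\|x_\alpha\|^p=1$. On the torus $(z_j^k)_j$ is distributed as $(z_j)_j$, and on the cube only $k=1$ occurs. In both cases
\[
\Big\|\sum_{\alpha\text{ pure}}x_\alpha z^\alpha\Big\|_t\le\sum_{k\ge1}T\Big(\sum_j\|x_{ke_j}\|^p\Big)^{1/p}\le T\sum_{k\ge1}(9T)^{-k}\le\frac18 ,
\]
which settles $n=1$. For $n\ge2$, write
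\[
\sum_{\alpha\text{ mixed}}x_\alpha z^\alpha=\E_SQ_S(z),\qquad\text{where}\quad Q_S(z)=\sum_{\alpha\text{ split by }S}\pi_\alpha^{-1}x_\alpha z^\alpha .
\]
It is enough to show that $\|Q_S\|_t\le\frac18$ whenever $\emptyset\ne S\ne[n]$, since otherwise $Q_S=0$. As before, write $Q_S(u,v)=\sum_{\beta\ne0}Q_\beta(v)u^\beta$. None of the polynomials $Q_S(\cdot,v)$ and $Q_\beta$ has a constant term. We apply the inductive hypothesis in $u$, the triangle inequality in $L_{t/p}$, the inductive hypothesis in $v$, and \eqref{half}:
\begin{align*}
\|Q_S\|_t&\le\frac14\bigg(\int\Big(\sum_{\beta\ne0}R^{|\beta|}\|Q_\beta(v)\|^p\Big)^{t/p}dv\bigg)^{1/t}
\le\frac14\Big(\sum_{\beta\ne0}R^{|\beta|}\|Q_\beta\|_t^p\Big)^{1/p}\\
&\le\frac1{16}\Big(\sum_{\alpha\text{ split by }S}R^{|\alpha|}\pi_\alpha^{-p}\|x_\alpha\|^p\Big)^{1/p}\le\frac18 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{type}]
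Assume (a). By (L), the hypothesis of Proposition~\ref{keytype} holds on either group with $t=p$ and some $T\ge1$. On the torus we can take $T=T_p(X)$. Applying the proposition to $P-x_0$, where $P$ has degree at most $m$, we get
\[
\|P\|_p\le\Big(1+\frac14(9T)^m\Big)\Big(\sum_\alpha\|x_\alpha\|^p\Big)^{1/p}\le(9T)^m\Big(\sum_\alpha\|x_\alpha\|^p\Big)^{1/p}.
\]
This proves (b) and (c). Each of them gives (a) on taking $m=1$ and using (L).
\end{proof}

\begin{remark}
The same proofs give Theorem~\ref{cotype} with the $L_t$-norm for any $1\le t\le q$, and Theorem~\ref{type} with the $L_t$-norm for any $p\le t<\infty$. On the torus the constants are $3C_{q,t}(X)$ and $9T_{p,t}(X)$. The other finite exponents follow because $\|P\|_t$ increases with $t$. This recovers the freedom in the choice of exponent noted in \cite[Remark~3.3]{CMS}, without Kahane-type inequalities for polynomials.
\end{remark}

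\end{document}
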